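\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

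\title{Dynamics of the heat semigroup on homogeneous spaces of non-positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a homogeneous Riemannian manifold of non-positive curvature and $\lambda_0$ the bottom of its $L^2$ spectrum. We show that the semigroup $e^{-t(\Delta-c)}$ is chaotic on $L^p(X)$, $1\le p<\infty$, if and only if $X$ has no euclidean factor, $p>2$, and $c>4\lambda_0(p-1)/p^2$. In all other cases it has no dense orbit. We also determine when it is subspace chaotic, and we settle both questions for all homogeneous Einstein manifolds.

\medskip\noindent{\em Keywords:} Homogeneous Hadamard manifolds, Einstein solvmanifolds, $L^p$ heat semigroup, scattering theory, chaotic semigroups.
\end{abstract}

\section{Introduction}

Our goal is to decide, for every connected homogeneous Riemannian manifold $X$ of non-positive sectional curvature, which shifts of the $L^p$ heat semigroups are chaotic. Let $\lambda_0$ be the bottom of the $L^2$ spectrum of $X$ and put
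$$c_p=\frac{4\lambda_0}{p}\Big(1-\frac1p\Big).$$
We prove that $e^{-t(\Delta-c)}$ is chaotic on the whole space $L^p(X)$ exactly when $X$ has no euclidean factor, $p>2$, and $c>c_p$. It is subspace chaotic exactly when $X$ is not flat, $p>2$, and $c>c_p$. For homogeneous Einstein manifolds, whose sectional curvature may have both signs, the same conditions on $p$ and $c$ characterize chaos if the scalar curvature is negative. Otherwise there is no chaos.

This kind of dynamics was discovered by Ji and Weber \cite{JW} on symmetric spaces of non-compact type. For $p>2$ and $c>c_p$ they obtained chaos on the radial $L^p$ functions in rank one, and subspace chaos in higher rank. Chaos on all of $L^p$, in the sharp range, was then proved by Sarkar \cite{Sa} for Damek-Ricci spaces and by Pramanik and Sarkar \cite{PS} for symmetric spaces of non-compact type of any rank. Ray and Sarkar \cite{RS} treated other Fourier multipliers on symmetric spaces. Biswas and Sarkar \cite{BS} and Brammen \cite{Br} treated harmonic manifolds of purely exponential volume growth. By Heber's classification \cite{He2}, the homogeneous manifolds covered by these results are symmetric or Damek-Ricci spaces. Already the negatively curved metrics $dr^2+e^{2r}dx^2+e^{2br}dy^2$ on $\R^3$, with $b>0$ and $b\ne1$, are not among them.

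The papers above rely on spherical functions and a Fourier inversion formula. Neither is available on a general homogeneous space, whose isotropy groups may be finite. The closest result in our setting concerns $L^2$: Ballmann, Mukherjee, and Polymerakis \cite{BMP} proved that the spectrum of a homogeneous Hadamard manifold is absolutely continuous.

As in \cite{JW}, chaos will be deduced from the eigenvector criteria of \cite{DSW,BM}. The main work is Theorem \ref{eigen}, which provides enough holomorphic families of $L^p$ eigenfunctions to separate the points of the dual space. Its proof adapts several methods of scattering theory: smooth operators \cite{Ka}, positive commutators for repulsive interactions \cite{Lav}, the wave operators of Deift and Simon \cite{DS}, and superpositions of plane waves \cite{LP}. The positivity used in its first step is also the one used in \cite{BMP}. We do not classify homogeneous manifolds that are neither non-positively curved nor Einstein.

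\section{Preliminaries}

All manifolds are connected, and $1/p+1/p'=1$. The letter $C$ denotes constants that may change from line to line.

\subsection{Heat semigroup on $L^p$ spaces}\label{heat}

Let $X$ be a complete Riemannian manifold and $\Delta=-\operatorname{div}\operatorname{grad}$. The minimal heat kernel defines consistent, strongly continuous contraction semigroups $e^{-t\Delta_{X,p}}$ on the complex spaces $L^p(X)$, $1\le p<\infty$, see \cite{Da}. For $1<p<\infty$ the space $C_c^\infty(X)$ is a core for $\Delta_{X,p}$ \cite{St}. By duality, every $f\in L^p(X)$ that solves $\Delta f=zf$ in the sense of distributions lies in $\ker(\Delta_{X,p}-z)$.

Our manifolds have cocompact isometry groups. Hence the heat kernel is bounded for each $t>0$, and $e^{-t\Delta}$ maps $L^p$ boundedly to $L^2$ if $p\le2$. We will also use that solutions of the wave equation propagate with speed at most one \cite{CGT}.

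\subsection{Chaotic semigroups}\label{chaos}

\begin{definition}
A strongly continuous semigroup $T(t)$ on a separable Banach space $\mathcal B$ is {\em hypercyclic} if it has a dense orbit. It is {\em chaotic} if, in addition, its periodic points are dense. It is {\em subspace chaotic} if its restriction to some closed invariant subspace other than $\{0\}$ is chaotic.
\end{definition}

\begin{theorem}\label{crit}
Let $G$ be the generator of $T(t)$.
\begin{itemize}
\item[\textup{(a)}] Suppose that for each of the sets $\{\re z<0\}$, $\{\re z>0\}$, and $i\Q$, the eigenvectors of $G$ with eigenvalue in that set span a dense subspace. Then $T(t)$ is chaotic.
\item[\textup{(b)}] Suppose that $F\not\equiv0$ is a holomorphic $\mathcal B$-valued function on a domain that meets $i\R$, and that $F(z)\in\ker(G-z)$ for all $z$. Then $T(t)$ is subspace chaotic.
\end{itemize}
\end{theorem}

Part (a) is what is shown in the proof of \cite[Theorem 3.1]{DSW}, following \cite{GS}. Part (b) is \cite[Criterion 3.3]{BM}.

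If all eigenvalues of $G$ are real, then $T(t)$ is not subspace chaotic. Indeed, the non-zero Fourier coefficients of a periodic orbit are eigenvectors with imaginary eigenvalues, so every periodic orbit is constant.

\subsection{Homogeneous spaces}\label{homog}

Let $S=NA$ be a simply connected solvable Lie group with a left invariant metric. Assume that its Lie algebra is the orthogonal sum $\fs=\fn\oplus\fa$ of a nilpotent ideal $\fn\ne0$ and an abelian subalgebra $\fa$. We put $d=\dim\fa$, denote the inner product of $\fa$ and its complex bilinear extension by a dot, and write $D_a$ for the symmetric part of $\ad a|_\fn$.

There is a decomposition $\fn=\bigoplus_{\alpha\in\Sigma}\fn_\alpha$ into non-zero $\ad\fa$-invariant subspaces, where $\Sigma\subset\fa$ and all eigenvalues of $\ad a$ on $\fn_\alpha$ have real part $\alpha\cdot a$. The elements of $\Sigma$ are called roots. We have $[\fn_\alpha,\fn_\beta]\subset\fn_{\alpha+\beta}$ and, for unit vectors $Y\in\fn_\alpha$,
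\begin{equation}\label{growth}
C^{-1}(1+|a|)^{-C}\le e^{-\alpha\cdot a}\,|e^{\ad a}Y|\le C(1+|a|)^C.
\end{equation}
Put $m_\alpha=\dim\fn_\alpha$, $\rho=\frac12\sum m_\alpha\alpha$, and $\fa^+=\{a:\alpha\cdot a>0\text{ for all }\alpha\in\Sigma\}$. We write $(n,a)$ for the point $n\exp(-a)$. In these coordinates the metric is $|da|^2+|e^{\ad a}n^{-1}dn|^2$ and the volume element is $e^{2\rho\cdot a}dn\,da$.

\begin{definition}
The group $S$ is {\em admissible} if
\begin{itemize}
\item[(A1)] $D_a$ vanishes on $\fn_\alpha$ whenever $\alpha\cdot a=0$,
\item[(A2)] $\Sigma$ spans $\fa$,
\item[(A3)] $D_\rho$ is positive definite.
\end{itemize}
\end{definition}

Condition (A3) implies $\rho\in\fa^+$. If $\alpha\cdot a=0$, $Y\in\fn_\alpha$, and $Y'\in\fn$, then $\langle e^{t\ad a}Y,e^{t\ad a}Y'\rangle$ is independent of $t$ by (A1). Hence $e^{\ad a}$ is isometric on $\fn_\alpha$, and by \eqref{growth}, $\fn_\alpha\perp\fn_\beta$ if $\beta\cdot a\ne0$.

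We say that a manifold has {\em no euclidean factor} if the euclidean de Rham factor of its universal cover is trivial.

\begin{proposition}\label{adm}
Let $X$ be homogeneous and of positive dimension. In each of the following cases $X$ is isometric to an admissible group:
\begin{itemize}
\item[\textup{(a)}] $X$ is Einstein with negative scalar curvature.
\item[\textup{(b)}] $X$ is simply connected, has non-positive curvature, and has no euclidean factor.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By B\"ohm and Lafuente \cite{BL1,BL2}, $X$ is a simply connected Einstein solvmanifold. By Lauret \cite{La}, the orthogonal complement $\fa$ of $\fn=[\fs,\fs]$ is abelian. By Heber \cite[Section 4]{He1} we may assume that all $\ad a$ are symmetric, that $|a|^2$ is a positive multiple of $\operatorname{tr}((\ad a)^2)$, and that the mean curvature vector $2\rho$ acts on $\fn$ with positive eigenvalues. These three facts give (A1)--(A3).

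(b) We use the structure theory of Azencott and Wilson \cite{AW} in the form given in \cite{Wt} and \cite[Section 5]{BMP}. It says that $X$ is a group $S$ as above, and that $\fn$ is an orthogonal sum of $\ad\fa$-invariant subalgebras $\fn^j$ on which $D_a=(\mu_j\cdot a)D^j$ with $D^j$ positive definite. The vectors $\mu_j$ are pairwise non-collinear and span $\fa$. Evaluating $D_a$ on joint eigenvectors shows that the roots in $\fn^j$ are positive multiples of $\mu_j$. So (A1) and (A2) hold, and it remains to prove $\alpha\cdot\rho>0$ for each root $\alpha$.

Let $\fn'$ be the summand $\fn^j$ containing $\fn_\alpha$, and let $\fn''$ be the sum of the others. Fix $0\ne U\in\fn_\alpha$. The nilpotent map $\ad U$ is homogeneous of degree $\alpha$. Hence $\fn''$ has a basis consisting of strings $Y,(\ad U)Y,\dots,(\ad U)^kY$ with $Y\in\fn_\beta$ for some $\beta$ and $(\ad U)^{k+1}Y=0$. Such a string contributes $(k+1)(\kappa+k/2)|\alpha|^2$ to $2\rho\cdot\alpha$, where $\kappa=\beta\cdot\alpha/|\alpha|^2$. The contribution of $\fn'$ is positive, so it suffices to show $\kappa+k/2\ge0$.

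Since $[\fn'+\fa,\fn'']\subset\fn''$, the Koszul formula shows that $N'A$ is totally geodesic, where $N'=\exp\fn'$. It is the Riemannian product of $\alpha^\perp$ and $N'\times\R\alpha$. Choose $b_0,b_1\in\fa$ with $\alpha\cdot b_i=1$, $\beta\cdot b_0=0$, and $\beta\cdot b_1=-k$. For large $T$ let $(n,a)$ be the midpoint of $x_0=(e,Tb_0)$ and $x_1=(\exp U,Tb_1)$.

In the factor $N'\times\R\alpha$ both endpoints have height $r=T/|\alpha|$, and their distance is at most $2r+|U|$. Let $r_*$ be the least height on the geodesic between them, so that $r_*\ge-|U|/2$. Horizontal lengths grow exponentially with the height, which forces $r_*\le C\log T$. The lowest point has distance at least $r-r_*$ from both ends, so it is within $O(\log T)$ of the midpoint. Thus $\alpha\cdot a=O(\log T)$. The $\alpha^\perp$-component of $a$ is that of $T(b_0+b_1)/2$, and therefore
$$\beta\cdot a=-(\kappa+k/2)T+O(\log T).$$
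The function $x\mapsto|\Ad(x^{-1})Y|$ is the length of a Killing field and hence convex. By \eqref{growth} it is at most $CT^C$ at $x_0$ and $x_1$. At the midpoint it is at least $C^{-1}T^{-C}e^{\beta\cdot a}$, because the $\fn_\beta$-component of $\Ad(n^{-1})Y$ is $Y$. Letting $T\to\infty$ gives $\kappa+k/2\ge0$.
\end{proof}

\section{Eigenfunctions}

In this section $S$ is admissible, $2<p<\infty$, and $\tau=1-2/p$. For $\sigma>0$ consider the slit parabolic domain
$$\Omega_\sigma=\{|\rho|^2-s^2: 0<\re s<\sigma\}.$$

\begin{theorem}\label{eigen}
Let $0<\sigma<\tau|\rho|$ and $0\ne g\in L^{p'}(S)$. Then there is a holomorphic map $F:\Omega_\sigma\to L^p(S)$ with $F(z)\in\ker(\Delta_{S,p}-z)$ such that $z\mapsto\int_SF(z)\bar g$ does not vanish identically.
\end{theorem}

The proof occupies the rest of the section. Multiplication by $e^{\rho\cdot a}$ maps $L^2(S)$ unitarily onto $\cH=L^2(N\times\fa,dn\,da)$ and carries $\Delta-|\rho|^2$ to
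$$L=L_0-\sum_jY_j^2,\qquad L_0=|P|^2,\qquad P=-i\nabla_a.$$
Here $(Y_j)$ is an orthonormal basis of $\fn$, and elements of $\fs$ are viewed as left invariant vector fields. They generate the right translations $R(x)$, which are unitary on $\cH$. For $b\in\fa$ we have $R(\exp b)=e^{-ib\cdot P}$. A vector $Y\in\fn$ acts on $N\times\{a\}$ as $(e^{-\ad a}Y)^N$, where the superscript denotes the left invariant field on $N$.

Clearly $L\ge0$. Moreover $\|Y_j(\phi\otimes w(\cdot-t\rho))\|\to0$ as $t\to\infty$ for test functions $\phi,w$. Hence $\lambda_0=|\rho|^2$.

By ellipticity, $Z(1+L)^{-m}$ is bounded for every left invariant differential operator $Z$ of order at most $2m$, see \cite{Ne}. We put $\cH^\infty=\bigcap_m\operatorname{dom}L^m$. We will also use the following consequence of non-stationary phase: if $O\subset\fa$ is open and $\hat w\in C_c^\infty(O)$, then
\begin{equation}\label{free}
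\|e^{-itL_0}w\|_{L^2(\fa\setminus2tO)}\to0\qquad(t\to\infty).
\end{equation}

\subsection{Escape into the chamber}

The next result takes the place of the inversion formula.

\begin{proposition}\label{escape}
Let $0\ne h\in\cH^\infty$. Then there are $\phi\in C_c^\infty(N)$ and $w$ with $\hat w\in C_c^\infty(\fa^+)$ such that
$$\lim_{t\to\infty}\langle e^{-itL}h,\phi\otimes e^{-itL_0}w\rangle\ne0.$$
\end{proposition}

\begin{proof}
{\em Step 1: decay in the directions of $\fn$.} Put $u=u(t)=e^{-itL}h$. Computing the commutator and using (A3), we get
$$\frac d{dt}\langle\rho\cdot Pu,u\rangle=2\sum_{j,l}\langle D_\rho Y_j,Y_l\rangle\langle Y_ju,Y_lu\rangle\ge C^{-1}\sum_j\|Y_ju\|^2.$$
As $\|Pu\|^2\le\langle Lh,h\rangle$, the right side is integrable in $t$. The same holds with $Lh$ in place of $h$.

Since $\fn$ is an ideal, $[L,Y_j]$ is a linear combination of the operators $Y_l$ and $ZY_l$ with $Z\in\fs$. Together with $\|Zv\|\le\eps\|Lv\|+C_\eps\|v\|$ this gives $\sum\|LY_ju\|\le C\sum(\|Y_jLu\|+\|Y_ju\|)$. Hence
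\begin{equation}\label{mor}
\int_0^\infty\|(1+L)Yu(t)\|^2dt<\infty\qquad(Y\in\fn).
\end{equation}
Choose $t_k\to\infty$ such that $Y_ju(t_k)\to0$ for all $j$. The spectral measures of $P$ in the states $u(t_k)$ have bounded second moments. After passing to a subsequence they converge weakly to a measure $\nu$ on $\fa$ of mass $\|h\|^2$.

\medskip
{\em Step 2: a comparison dynamics.} Fix $\eta\in\fa$. Let $\Sigma'$ be the set of roots orthogonal to $\eta$, and let $\fq\subset\fa$ be the orthogonal complement of $\Sigma'$. Let $\fn'$ be the sum of the $\fn_\alpha$ with $\alpha\in\Sigma'$, and $\fn''$ the sum of the remaining ones. Then $\fn'\perp\fn''$, and we take the basis $(Y_j)$ adapted to this splitting. Let $S'$ be the subgroup with Lie algebra $\fs'=\fn'\oplus\fq^\perp$. Write $P=(P_\fq,P')$ according to $\fa=\fq\oplus\fq^\perp$, and put
$$L'=|P'|^2-\sum_{Y_j\in\fn'}Y_j^2,\qquad H=|P_\fq|^2+L'.$$
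The representation $R|_{S'}$ is a multiple of the right regular representation of $S'$, and $L'$ is the corresponding multiple of the self-adjoint elliptic operator given by the same formula on $S'$. By (A1), $\exp\fq$ acts isometrically on $\fs'$. Thus $L'$ commutes with $R(\exp\fq)$, and hence with all functions of $P_\fq$.

Let $\delta>0$. Choose $0\le\chi\in C_c^\infty(\fq)$, supported in the ball $B(\eta,\delta)$, with $\chi(\eta)=1$. Choose an even real $\theta\in C_c^\infty(-\delta,\delta)$ that equals $1$ near $0$. Put $\Pi=\chi(P_\fq)\theta(\sqrt{L'})$ and $\Gamma_Y=(Y(1+L)^{-1})^*$. We claim that for small $\delta$
\begin{equation}\label{kato}
\int_\R\|\Gamma_Ye^{-itH}\Pi f\|^2dt\le C\|f\|^2\qquad(Y\in\fn'',\ f\in\cH).
\end{equation}
We may assume $Y\in\fn_\beta$ with $\beta\cdot\eta\ne0$. By the $TT^*$ argument it suffices to show that $\|\Gamma_Ye^{-itH}\Pi^2\Gamma_Y^*\|$ is integrable over $|t|\ge1$. In what follows, $C_0$ denotes constants that do not depend on $\delta$.

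First, $e^{-it|P_\fq|^2}\chi(P_\fq)^2=\int_\fq k_t(q)R(\exp q)\,dq$ with $|k_t|\le C$. By non-stationary phase, $k_t$ has $L^1$ norm $O(t^{-2})$ outside $B(2t\eta,3\delta|t|)$.

Next, let $m_t(\xi)=e^{-it\xi^2}\theta(\xi)^2$. For $|r|\ge3\delta|t|$, the Fourier transform $\hat m_t(r)$ and its derivatives decay rapidly in $r$, uniformly in $t$. Cutting off $\hat m_t$, we obtain an even function $\tilde m_t$ whose Fourier transform is supported in $|r|\le4\delta|t|$ and which satisfies $\sup_\xi(1+\xi^2)^l|m_t-\tilde m_t|=O(t^{-2})$ for every $l$. By finite propagation speed on $S'$,
$$\tilde m_t(\sqrt{L'})=\int_{S'}j_t(x)R(x)\,dx,$$
where $dx$ is right Haar measure and $j_t$ is supported in the ball of radius $4\delta|t|$. The Sobolev inequality at the identity bounds $\|j_t\|_2$ uniformly in $t$. Balls grow at most exponentially, so $\|j_t\|_1\le Ce^{C_0\delta|t|}$.

Consequently, up to an operator of norm $O(t^{-2})$, the operator $e^{-itH}\Pi^2$ is the integral of $R(x)$ against a measure of total variation at most $C|t|^de^{C_0\delta|t|}$. This measure is carried by points $x=\exp(2t\eta)y$ with $y\in N'A$ and $\dist(e,y)\le7\delta|t|$. The identity $R(x)Y=(\Ad(x)Y)R(x)$ and ellipticity give
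$$\|\Gamma_YR(x)\Gamma_Y^*\|\le C\min\{|\Ad(x)Y|,|\Ad(x^{-1})Y|\}.$$
The maps $\Ad(y)^{\pm1}$ have norm at most $e^{C_0\delta|t|}$, and they preserve the sum of the $\fn_\gamma$ with $\gamma\cdot\eta=\beta\cdot\eta$. By \eqref{growth} the minimum is therefore at most $Ce^{(C_0\delta-|\beta\cdot\eta|)|t|}$. This proves \eqref{kato} for small $\delta$.

Now $(H-L)u=\sum_{Y_j\in\fn''}\Gamma_{Y_j}^*(1+L)Y_ju$, and so
$$\Big|\frac d{dt}\langle e^{itH}\Pi u(t),f\rangle\Big|\le\sum_{Y_j\in\fn''}\|(1+L)Y_ju(t)\|\,\|\Gamma_{Y_j}e^{-itH}\Pi f\|.$$
By \eqref{mor}, \eqref{kato}, and the Cauchy criterion, the limit
\begin{equation}\label{limit}
f_\infty=\lim_{t\to\infty}e^{itH}\Pi u(t)
\end{equation}
exists in norm.

\medskip
{\em Step 3: $\nu$ vanishes on the root hyperplanes.} Suppose $\Sigma'\ne\emptyset$. Then $\fq^\perp\ne0$, and $L'\ge|P'|^2$ has trivial kernel. Choose $\zeta$ on $\fq^\perp$ with $\zeta(0)=1$ and $\hat\zeta\in C_c^\infty$, and put $v_k=\zeta(P'/\eps)u(t_k)$. This is an average of right translates of $u(t_k)$ over a compact set that is independent of $k$. Hence $Y_jv_k\to0$ for all $j$, and $\limsup\langle L'v_k,v_k\rangle\le C\eps^2$.

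Let $E_r$ be the spectral projection of $\sqrt{L'}$ for $[0,r]$, where $\theta=1$ on $[0,r]$. Splitting $v_k=E_rv_k+(1-E_r)v_k$ and using \eqref{limit}, we get
$$\Big|\int\chi(\xi_\fq)\overline{\zeta(\xi'/\eps)}\,d\nu(\xi)\Big|=\lim_k|\langle\chi(P_\fq)u(t_k),v_k\rangle|\le C\|E_rf_\infty\|+C\eps/r.$$
Letting $\eps\to0$ and then $r\to0$ gives $\int_\fq\chi\,d\nu=0$. So a neighborhood of $\eta$ in $\fq$ is a null set. For each of the finitely many possible sets $\Sigma'$, countably many such neighborhoods cover the corresponding points $\eta$. This proves the assertion.

\medskip
{\em Step 4: conclusion.} By Step 3 there is $\eta\in\supp\nu$ that is orthogonal to no root. Then $H=L_0$, $\Pi=\chi(P)$, and $\|f_\infty\|^2=\int\chi^2d\nu>0$. We take $\delta$ so small that no root hyperplane meets the closure of $O=B(\eta,\delta)$. For $\phi\in C_c^\infty(N)$, a Schwartz function $w'$, and $w=\chi(P)w'$ we have
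\begin{equation}\label{pair}
\langle f_\infty,\phi\otimes w'\rangle=\lim_{t\to\infty}\langle u(t),\phi\otimes e^{-itL_0}w\rangle.
\end{equation}
It remains to show $\eta\in\fa^+$. Otherwise there is $0\ne Y\in\fn_\beta$ with $\beta\cdot\eta<0$. On $N\times\{a\}$ the field $Y^N$ agrees with the left invariant field $e^{\ad a}Y$ on $S$, whose length is bounded for $a\in2tO$, $t>0$. Hence $Y^Nu(t_k)\to0$ in $L^2(N\times2t_kO)$. Now \eqref{free}, \eqref{pair}, and integration by parts on $N$ give $\langle f_\infty,Y^N\phi\otimes w'\rangle=0$ for all $\phi,w'$. Thus $f_\infty$ is invariant under the flow of $Y^N$. As $\exp\R Y$ is closed and non-compact, this forces $f_\infty=0$, a contradiction.
\end{proof}

\subsection{Weighted $L^2$ spaces}

For a Lipschitz function $\vartheta:\fa\to\R$ let $\cH_\vartheta=e^\vartheta\cH$, with norm $\|e^{-\vartheta}f\|$. For $r\ge0$ the operator $W(r)=\sin(r\sqrt L)/\sqrt L$ has norm at most $r$ on $\cH$, and it moves supports in the variable $a$ by at most $r$. So it acts consistently on all spaces $\cH_\vartheta$. Decomposing $\fa$ into unit cubes gives
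\begin{equation}\label{wave}
\|W(r)\|_{\cH_\vartheta\to\cH_\vartheta}\le C(1+r)^{d+1}e^{r\operatorname{Lip}\vartheta}.
\end{equation}
For $\re s>\operatorname{Lip}\vartheta$ the operator $G_s=\int_0^\infty e^{-sr}W(r)\,dr$ is therefore bounded on $\cH_\vartheta$ and holomorphic in $s$. It equals $(L+s^2)^{-1}$ on $\cH$. By density, $(L+s^2)G_sf=f$ in the sense of distributions for all $f\in\cH_\vartheta$.

We next construct an operator from a weighted space to $L^p(S)$. Let $\Sigma_Z$ be the set of roots $\beta$ for which $\fn_\beta$ contains a non-zero central element of $\fn$, and fix such elements $Z_\beta$. Put
$$\rho_+(a)=\frac12\sum_{\alpha\in\Sigma}m_\alpha\max\{\alpha\cdot a,0\},\qquad
\vartheta_p(a)=\max\Big\{\tau\rho_+(a),\ \max_{\beta\in\Sigma_Z}\frac{-\beta\cdot a}2\Big\}.$$
If $a\ne0$ and $\rho_+(a)=0$, then $\bigoplus_{\alpha\cdot a<0}\fn_\alpha$ is an ideal of $\fn$. It is non-zero by (A2), so it meets the center, and $\beta\cdot a<0$ for some $\beta\in\Sigma_Z$. By homogeneity there is $\eps_0>0$ with
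\begin{equation}\label{weight}
\vartheta_p(a)\ge\max\{\tau\rho\cdot a,\ \eps_0|a|\}.
\end{equation}
For $m\in N$ let $\ell_mf(x)=f(mx)$. Given $\phi_1\in C_c^\infty(N)$ and an even real function $\theta$ with $\hat\theta\in C_c^\infty(-1,1)$, put
$$\Lambda_1=\int_N\phi_1(m)\ell_m\,dm,\qquad\Lambda=\Lambda_1\prod_{\beta\in\Sigma_Z}(1-\ell_{\exp Z_\beta}),\qquad\Theta=\theta\big(\sqrt{\Delta-|\rho|^2}\big).$$
The kernel of $\Theta$ is smooth, $S$-invariant, and supported where $\dist\le1$. All these factors are bounded on $L^p(S)$ and commute with each other and with $\Delta$.

\begin{lemma}\label{lp}
The operator $\cM f=\Lambda\Theta(e^{-\rho\cdot a}f)$ is bounded from $\cH_{\vartheta_p}$ to $L^p(S)$.
\end{lemma}

\begin{proof}
Let $f\in L^2(S)$ be supported in $N\times I$, where $I$ is a unit cube with center $b$. Then $\Lambda\Theta f$ is supported over the $1$-neighborhood of $I$. By bounded overlap and the inclusion $\ell^2\subset\ell^p$, it suffices to show $\|\Lambda\Theta f\|_p\le Ce^{-\vartheta_p(b)}\|f\|_2$.

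With $E=\supp\phi_1$ and $x=(n,a)$, the Cauchy-Schwarz inequality gives
$$|\Lambda_1\Theta f(x)|^2\le C\|f\|_2^2\,\sup_y\big|\{m\in E:\dist(mx,y)\le1\}\big|.$$
If $m_0$ and $m$ lie in the last set, then $m_0^{-1}m$ and $x^{-1}m_0^{-1}mx$ lie in fixed compact subsets of $N$. So its measure is at most that of
$$\{Y\in\fn:|Y|\le C,\ |e^{\ad a}\Ad(n^{-1})Y|\le C\}.$$
The $\fn_\alpha$-component of $\Ad(n^{-1})Y$ is $Y_\alpha$ plus a linear function of the components $Y_\gamma$ with $\gamma\cdot\rho<\alpha\cdot\rho$. By Fubini's theorem the measure is at most $C\prod_\alpha\min\{1,e^{-m_\alpha\alpha\cdot a}\}=Ce^{-2\rho_+(a)}$, uniformly in $n$. Interpolating with the $L^2$ bound gives
$$\|\Lambda_1\Theta f\|_p\le Ce^{-\tau\rho_+(b)}\|f\|_2.$$

Now let $\beta\in\Sigma_Z$ with $\beta\cdot b\le0$, and let $a$ be within distance $1$ of $I$. Since $Z_\beta$ is central, (A1) and \eqref{growth} give
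$$\dist(\exp(Z_\beta)x,x)\le|e^{\ad a}Z_\beta|\le Ce^{\beta\cdot b/2}.$$
For such $x$ the kernel of $(1-\ell_{\exp Z_\beta})\Theta$ is thus bounded by $Ce^{\beta\cdot b/2}$ and supported where $\dist\le C$. Hence $\|(1-\ell_{\exp Z_\beta})\Theta f\|_p\le Ce^{\beta\cdot b/2}\|f\|_2$. The remaining factors of $\Lambda$ are bounded on $L^p$, and the smallest of these bounds is the required one.
\end{proof}

\subsection{Construction of the eigenfunctions}

Fix $\phi\in C_c^\infty(N)$ and $\eps_1>0$ so small that the open convex cone
$$\cC=\{a:\alpha\cdot a>\eps_1|a|\text{ for all }\alpha\in\Sigma\}$$
contains $\rho$. Choose $J\in C^\infty(\fa)$ that is homogeneous of degree $0$ for $|a|\ge1$, equals $1$ on $\cC\cap\{|a|\ge1\}$, and is supported in a closed subcone of $\fa^+\cup\{0\}$. For $w\in C^\infty(\fa)$ put
$$\cJ w=\phi\otimes Jw,\qquad\cE w=L\cJ w-\cJ L_0w.$$
By \eqref{growth} there is $\kappa>0$ such that
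\begin{equation}\label{error}
\|\cE w(\cdot,a)\|_{L^2(N)}\le C\big(e^{-\kappa|a|}+1_{\supp\nabla J}(a)\big)\big(|w(a)|+|\nabla w(a)|\big).
\end{equation}
Outside the unit ball, $\supp\nabla J$ is disjoint from $\pm\cC$. So for $\omega$ in any compact set of unit vectors in $\cC$ there is $\delta>0$ with
\begin{equation}\label{angle}
|\omega\cdot a|\le(1-2\delta)|a|\qquad(a\in\supp\nabla J,\ |a|>1).
\end{equation}
For $\lambda\in\fa_\C$ let $e_\lambda(a)=e^{\lambda\cdot a}$. Whenever it makes sense, we define
$$\psi_\lambda=\cJ e_\lambda-G_s\cE e_\lambda,\qquad s^2=\lambda\cdot\lambda,\quad\re s>0.$$
The set $\cZ=\{\lambda\in\cC:\lambda\cdot a<\vartheta_p(a)\text{ for all }a\ne0\}$ is open and convex, and it is stable under multiplication by numbers in $(0,1]$. By \eqref{weight} it contains $t\rho$ for $0<t<\tau$, as well as every $\lambda\in\cC$ with $|\lambda|<\eps_0$.

\begin{lemma}\label{hol}
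Let $\lambda_1=s_1\omega$, where $\omega\in\cC$ is a unit vector, $s_1\in\C$, and $\re\lambda_1\in\cZ$. Then $\lambda\mapsto\psi_\lambda\in\cH_{\vartheta_p}$ is defined and holomorphic on a neighborhood of $\lambda_1$ in $\fa_\C$, and $(L+s^2)\psi_\lambda=0$.
\end{lemma}

\begin{proof}
The term $\cJ e_\lambda$ is holomorphic in $\cH_{\vartheta_p}$ by the definition of $\cZ$. Put $\sigma_1=\re s_1>0$ and, with $\delta$ from \eqref{angle},
$$\vartheta(a)=\sigma_1\big((1-\eps)\,\omega\cdot a+\eps(1-\delta)|a|\big).$$
Then $\operatorname{Lip}\vartheta\le(1-\eps\delta)\sigma_1<\sigma_1$ and $|\vartheta(a)-\sigma_1\omega\cdot a|\le2\eps\sigma_1|a|$. On $\supp\nabla J$, outside the unit ball, we have $\vartheta(a)-\sigma_1\omega\cdot a\ge\eps\delta\sigma_1|a|$.

Choose $\eps>0$ so small that $\vartheta\le\vartheta_p$ and $2\eps\sigma_1<\kappa$. By \eqref{error}, $e^{-\vartheta}\cE e_\lambda$ decays exponentially in $a$, uniformly for $\lambda$ near $\lambda_1$. Hence $\cE e_\lambda$ and $G_s\cE e_\lambda$ are holomorphic in $\cH_\vartheta\subset\cH_{\vartheta_p}$. The equation follows from $(L+s^2)\cJ e_\lambda=\cE e_\lambda$.
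\end{proof}

\begin{lemma}\label{link}
Let $h\in\cH_{-\vartheta_p}$ and suppose $\langle\psi_\lambda,h\rangle=0$ for all $\lambda\in\cZ$. Then
$$\lim_{t\to\infty}\langle e^{-itL}h,\phi\otimes e^{-itL_0}w\rangle=0$$
for every $w\in L^2(\fa)$ whose Fourier transform vanishes outside $\cC$.
\end{lemma}

\begin{proof}
Let $b$ be a smooth function on the unit sphere of $\fa$ with support in $\cC$. (For $d=1$ the sphere carries counting measure.) Let $\mu$ be the derivative of order $d+4$ of a non-zero function in $C_c^\infty(-1,1)$. The functions
$$w_t(a)=\int b(\omega)\mu(\omega\cdot a-t)\,d\omega$$
solve $(\partial_t^2+L_0)w_t=0$ and vanish for $|a|<|t|-1$. By Plancherel's theorem they are bounded in $L^2(\fa)$, because $\int|\hat\mu(k)|^2|k|^{1-d}dk<\infty$.

On $\supp\nabla J$, the bound \eqref{angle} allows $d+4$ integrations by parts in $\omega$. They give $|w_t|+|\nabla w_t|\le C(1+|a|)^{-d-4}$ there. By \eqref{error}, $\|\cE w_t\|\le C(1+|t|)^{-4}$. We can therefore define
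$$Q_t=\int_0^\infty W(r)\cE w_{t+r}\,dr,\qquad U_t=\cJ w_t-Q_t$$
in $\cH$. Then $(\partial_t^2+L)U_t=0$. Moreover $\|Q_t\|\le C(1+|t|)$ for all $t$, and $\|Q_t\|\le Ct^{-2}$ for $t\ge1$.

For $0<s<\eps_0$ we claim that
\begin{equation}\label{laplace}
\int_\R e^{st}U_t\,dt=\Big(\int_\R e^{-sr}\mu(r)\,dr\Big)\int b(\omega)\psi_{s\omega}\,d\omega,
\end{equation}
with absolute convergence in $\cH_{\eps_0|a|}$. Indeed, $e^{st}\le Ce^{s\omega\cdot a}$ on the support of $\mu(\omega\cdot a-t)$, which is contained in $\{|a|\ge|t|-1\}$. This gives the convergence for the term $\cJ w_t$. Combined with \eqref{error} and \eqref{angle}, it also shows that $e^{st}\cE w_t$ is integrable in $\cH_{s'|a|}$ for some $0<s'<s$. By \eqref{wave} we may apply Fubini's theorem to the term $Q_t$, and \eqref{laplace} follows.

By assumption the right side of \eqref{laplace} is orthogonal to $h$. Uniqueness of the two-sided Laplace transform gives $\langle U_t,h\rangle=0$ for all $t$.

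We now pass to the Schr\"odinger equation. For $\gamma\in C_c^\infty(0,\infty)$ put
$$K_t(r)=\int e^{irk-itk^2}\gamma(k)\,dk,\qquad v_t=\int K_t(r)U_r\,dr,\qquad y_t=\int K_t(r)w_r\,dr.$$
Each $K_t$ is a Schwartz function and $i\partial_tK_t=-K_t''$. So $v_t$ is continuously differentiable in $\cH$ with $i\partial_tv_t=Lv_t$, that is, $v_t=e^{-itL}v_0$. Consequently $\langle v_t,e^{-itL}h\rangle=\langle v_0,h\rangle=0$. Also
$$y_t(a)=\iint b(\omega)\gamma(k)\hat\mu(k)e^{ik\omega\cdot a-itk^2}dk\,d\omega=e^{-itL_0}y_0(a).$$
For $t\ge1$ we have $|K_t|\le C$, and there is $\eps>0$ such that $|K_t(r)|\le C(t+|r|)^{-3}$ for $r\le\eps t$. The bounds on $Q_r$ thus give $\|v_t-\cJ y_t\|=O(1/t)$. By \eqref{free}, $\|(1-J)y_t\|\to0$. This proves the assertion for $w=y_0$. The zeros of $\hat\mu$ are isolated, so the functions $\hat y_0$ span a dense subspace of $L^2(\cC)$ as $b$ and $\gamma$ vary. The lemma follows.
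\end{proof}

\begin{proof}[Proof of Theorem \ref{eigen}]
Replacing $g$ by $e^{-t\Delta}g$ with small $t>0$ multiplies $\int F(z)\bar g$ by $e^{-tz}$. So we may assume $g\in L^{p'}\cap L^2$.

The operators $1-\ell_m$, $m\ne e$, are injective on $L^2(S)$. Using approximate identities, we can therefore choose $\phi_1$ and $\theta$ such that $h=e^{\rho\cdot a}\Theta\Lambda^*g$ is non-zero. Then $h\in\cH^\infty$, and $\int_S(\cM f)\bar g=\langle f,h\rangle$ for $f\in\cH$. By Lemma \ref{lp}, $h\in\cH_{-\vartheta_p}$ and this identity extends to all $f\in\cH_{\vartheta_p}$.

Take $\phi$ and $w$ from Proposition \ref{escape}, and choose $\cC$ so that it contains $\rho$ and $\supp\hat w$. By Lemma \ref{hol} the function $\lambda\mapsto\langle\psi_\lambda,h\rangle$ is real analytic on the connected set $\cZ$. By Lemma \ref{link} it does not vanish identically. Hence it is non-zero at some point $\lambda$ of the non-empty open set $\cZ\cap\{|\lambda|>\sigma\}$. Put $\omega=\lambda/|\lambda|$ and
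$$F(|\rho|^2-s^2)=\cM\psi_{s\omega}\qquad(0<\re s<\sigma).$$
By Lemmas \ref{lp} and \ref{hol}, $F$ is holomorphic with values in $L^p(S)$, and $\Delta F(z)=zF(z)$. Finally, $s\mapsto\langle\psi_{s\omega},h\rangle$ is holomorphic on a strip $0<\re s<|\lambda|+\eps$ and non-zero at $s=|\lambda|$. So $\int F(z)\bar g$ does not vanish identically.
\end{proof}

\section{Dynamics of the heat semigroup}

For an admissible group we have $\lambda_0=|\rho|^2$, and therefore
$$c_p=\frac{4|\rho|^2}{pp'}=|\rho|^2-\Big(1-\frac2p\Big)^2|\rho|^2.$$

\begin{theorem}\label{main}
Let $S$ be an admissible group, $c\in\R$, and
$$T(t)=e^{-t(\Delta_{S,p}-c)}:L^p(S)\to L^p(S).$$
\begin{itemize}
\item[\textup{(a)}] If $2<p<\infty$ and $c>c_p$, then $T(t)$ is chaotic.
\item[\textup{(b)}] If $2<p<\infty$ and $c\le c_p$, then $T(t)$ is neither hypercyclic nor subspace chaotic.
\item[\textup{(c)}] If $1\le p\le2$, then $T(t)$ is neither hypercyclic nor subspace chaotic.
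\end{itemize}
\end{theorem}

\begin{proof}
(a) Choose $0<\sigma<(1-2/p)|\rho|$ with $|\rho|^2-\sigma^2<c$. Then the domain $\Omega_\sigma$ meets the line $\re z=c$. So each of the sets $\{\re z>c\}$, $\{\re z<c\}$, and $c+i\Q$ has an accumulation point in $\Omega_\sigma$. If $g\in L^{p'}(S)$ annihilates all eigenfunctions with eigenvalue in one of these sets, then $g=0$ by Theorem \ref{eigen} and the identity theorem. By the Hahn-Banach theorem, Theorem \ref{crit}(a) applies.

(b) We have $\Delta e^{-2r\rho\cdot a}=4r(1-r)|\rho|^2e^{-2r\rho\cdot a}$. So for $\varphi=e^{-2\rho\cdot a/(pp')}$, both $\varphi^p$ and $\varphi^{p'}$ are positive solutions of $\Delta f=c_pf$. By minimality of the heat kernel they satisfy $e^{-t\Delta}f\le e^{-c_pt}f$. The Schur test gives $\|e^{-t\Delta_{S,p}}\|\le e^{-c_pt}$. Thus all orbits of $T(t)$ are bounded.

(c) The operator $e^{-\Delta}:L^p\to L^2$ is bounded, has dense range, and intertwines the semigroups. Hence every $L^p$ eigenfunction lies in $L^2$ and has a real eigenvalue. By Section \ref{chaos} this excludes subspace chaos. A dense orbit in $L^p$ would be mapped to a dense orbit in $L^2$. But by the spectral theorem, an orbit in $L^2$ is either bounded or bounded away from zero.
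\end{proof}

\begin{remark}
Averaging over a compact group $K$ of isometries is a bounded projection that commutes with $T(t)$. So in case (a) the restriction of $T(t)$ to the $K$-invariant functions is chaotic as well. For symmetric spaces of rank one this is the chaos statement of \cite{JW}.
\end{remark}

\subsection{Comparison with spaces having a euclidean or compact factor}

An additional euclidean or compact factor destroys chaos but preserves subspace chaos.

\begin{theorem}\label{prod}
Let $X=S\times\R^k\times X_+$, where $S$ is an admissible group or a point, $X_+$ is a closed Riemannian manifold or a point, and $k+\dim X_+>0$. Let $1\le p<\infty$ and $c\in\R$. Then $e^{-t(\Delta_{X,p}-c)}$ is not hypercyclic. It is subspace chaotic if and only if $S$ is not a point, $p>2$, and $c>c_p$.
\end{theorem}

\begin{proof}
If $k>0$, take $g_1\ne0$ on $\R^k$ with $\hat g_1\in C_c^\infty(\{|\xi|^2>c+1\})$. Otherwise let $g_1$ be an eigenfunction on $X_+$ with eigenvalue larger than $c$. Let $g$ be the product of $g_1$ and a non-zero test function on the other factors. Then $\|e^{-t(\Delta-c)}g\|_{p'}\to0$. So the functional defined by $g$ is bounded on every orbit, and no orbit is dense.

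If $S$ is a point, then $X$ has bounded geometry and polynomial volume growth. By Sturm's theorem \cite{Stu} its $L^p$ spectrum equals its $L^2$ spectrum and is real. This excludes subspace chaos, as in \cite{JW}.

Let $S$ be admissible. The proofs of Theorem \ref{main}(b) and (c) apply to $X$ without change. It remains to treat $p>2$ and $c>c_p$. Take $\sigma$ as in the proof of Theorem \ref{main}(a), a map $F\not\equiv0$ from Theorem \ref{eigen}, and $z_0\in\Omega_\sigma$ with $\re z_0=c$. For $z$ near $z_0$ put
$$\tilde F(z)(x,y,x_+)=\int_{\R^k}F(z-|\xi|^2)(x)\,e^{i\xi\cdot y}\,b(\xi)\,d\xi,$$
where $0\ne b\in C_c^\infty(\R^k)$ is supported close to $0$. (If $k=0$, put $\tilde F=F$.) This is a Schwartz function of $y$ with values in $L^p(S)$. Hence $\tilde F$ is a holomorphic map into $L^p(X)$ with $\Delta\tilde F(z)=z\tilde F(z)$. It does not vanish identically, because the Fourier transform is injective. Now Theorem \ref{crit}(b) applies.
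\end{proof}

\begin{corollary}
Let $X$ be a homogeneous Riemannian manifold of positive dimension and non-positive sectional curvature. Let $1\le p<\infty$ and $c\in\R$. The following are equivalent:
\begin{itemize}
\item[\textup{(i)}] $e^{-t(\Delta_{X,p}-c)}$ is chaotic on $L^p(X)$.
\item[\textup{(ii)}] $e^{-t(\Delta_{X,p}-c)}$ is hypercyclic on $L^p(X)$.
\item[\textup{(iii)}] $X$ has no euclidean factor, $p>2$, and $c>c_p$.
\end{itemize}
The semigroup is subspace chaotic if and only if $X$ is not flat, $p>2$, and $c>c_p$.
\end{corollary}

\begin{proof}
By Wolf \cite{Wo}, $X$ is the product of a flat torus and a simply connected homogeneous manifold. By the de Rham decomposition and Proposition \ref{adm}(b), the latter is $S\times\R^k$, where $S$ is admissible or a point. Apply Theorems \ref{main} and \ref{prod}.
\end{proof}

\begin{corollary}
Let $X$ be a homogeneous Einstein manifold of positive dimension, $1\le p<\infty$, and $c\in\R$. For $e^{-t(\Delta_{X,p}-c)}$, chaos, hypercyclicity, and subspace chaos are equivalent. They hold if and only if the scalar curvature is negative, $p>2$, and $c>c_p$.
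\end{corollary}

\begin{proof}
For negative scalar curvature use Proposition \ref{adm}(a) and Theorem \ref{main}. If the scalar curvature is zero, then $X$ is flat by \cite{AK}, and the previous corollary applies. If it is positive, then $X$ is compact by Myers' theorem, and Theorem \ref{prod} applies.
\end{proof}

\end{document}
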